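# Magnetometry at the ultimate decoherence limit with a single artificial atom and a small quantum memory

Claude

*Autonomous unpublished manuscript*

**Abstract**

Phase estimation allows a single transmon to measure a dc flux over a wide range, but beyond the coherence time its sensitivity is that of repeated Ramsey experiments. Quantum mechanics permits a better sensitivity, and the known ways of reaching the ultimate limit use spin-squeezed states of arbitrarily many qubits. Here, we prove that one transmon and a small quantum memory suffice. For a relaxation-limited qubit, a three-level memory comes arbitrarily close to the ultimate limit, whose variance is $4e\approx10.9$ times below the Ramsey optimum. With dephasing present, we obtain the sensitivity in closed form and show that its gap to the limit falls exponentially with the memory dimension. For the coherence times of an existing transmon magnetometer, four memory qubits come within 1% of the limit, which no protocol without memory can approach. The large flux range of phase estimation is retained. The results are theoretical and assume Markovian noise, fast ideal control, and a noiseless memory.

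## Introduction

A flux-tunable transmon converts a magnetic flux $\Phi$ into a shift $\omega$ of its transition frequency $\omega_{01}$. Danilin et al. [1] used the Kitaev [2] and Fourier phase estimation algorithms to read out this shift with high resolution over a large range. Such algorithms gain precision at the Heisenberg rate until the Ramsey delay reaches the coherence time $T_2$. At longer sensing times $t$, the error falls as $\delta\omega^2=1/(Rt)$, and the flux sensitivity is
$$A=|d\omega_{01}/d\Phi|^{-1}R^{-1/2}.$$
The quality of the sensor is then set by the information rate $R$. Repeated Ramsey experiments give at best $R=T_2/2e$, even with instantaneous readout [3].

Several improvements are known. A continuous drive raises the rate of a bare qubit by a factor of up to $1.184^2\approx1.40$ [4], and higher transmon levels increase the signal [5]. The largest rate $R_*$ allowed for any control and any number of ancillas follows from the bounds of refs. [6–8]. Zhou and Jiang [9] proved that $R_*$ is attainable. They use an approximate code to turn the sensor into a dephasing logical qubit, and then store a spin-squeezed state of $N\to\infty$ such qubits in ancillas. Recent optimal protocols for time-dependent signals [10] and for erasure and thermal noise [11] rely on spin squeezing as well. A single probe with continuous erasure detection reaches 26% of $R_*$ for one-sided decay [11], and strategies with small ancillas have been optimized numerically [12]. To our knowledge, it has remained open whether $R_*$ can be reached for this sensor with a memory of a few levels.

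## Results

Here, we show that the spin-squeezed register is unnecessary. Most errors of an encoded transmon are heralded by a syndrome. We choose the recovery such that these errors cool the memory instead of dephasing it. The memory then acts as a damped oscillator that is displaced by the flux, and a weak measurement reads it out continuously.

Our code is a many-level version of the perturbation code of ref. [9]. Turning measurement back-action into damping is familiar from quantum feedback [13], and a critically coupled readout is known to be optimal for a lossy bosonic mode [14]. The new elements are the cooling recovery, an exactly solvable finite ladder that replaces the oscillator, and the resulting bounds on the memory size.

We describe the atom by
$$\dot\rho=-i\omega[n,\rho]+\sum_j\mathcal D[J_j]\rho,\qquad \mathcal D[J]\rho=J\rho J^\dagger-\tfrac12\{J^\dagger J,\rho\}, \tag{1}$$
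with $n=|e\rangle\langle e|$ and jump operators
$$J_\downarrow=\sqrt{\Gamma_\downarrow}\,|g\rangle\langle e|,\qquad J_\uparrow=\sqrt{\Gamma_\uparrow}\,|e\rangle\langle g|,\qquad J_\phi=\sqrt{2\gamma}\,n .$$
The rates are known, with $\Gamma_\downarrow>0$, $1/T_1=\Gamma_\downarrow+\Gamma_\uparrow$, and $1/T_2=\gamma+1/2T_1$. As in refs. [6–9], a protocol interrupts this evolution with instantaneous operations on the atom and a noiseless memory. Classical records are free, and the environment is not observed.

A protocol *achieves the rate $R$ over the range $\Omega$* if its estimate $\hat\omega$ obeys
$$\limsup_{t\to\infty}\ t\sup_{|\omega|\le\Omega}\mathbb E(\hat\omega-\omega)^2\le 1/R. \tag{2}$$
The time $t$ includes the time spent on resolving the phase ambiguity.

**Precision limits.** Put $a=\sqrt{\Gamma_\downarrow+2\gamma}$ and $a'=\sqrt{\Gamma_\uparrow+2\gamma}$. Every protocol satisfies
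$$R\le R_*=\frac{4}{(a+a')^2}, \tag{3}$$
which is the bound of refs. [6–8] for Eq. (1). Every protocol without quantum memory satisfies
$$R\le T_2/2, \tag{4}$$
whatever drives, weak measurements, and feedback it uses. Both bounds are derived in Methods. Since $T_1$ is finite, $R_*>T_2/2$, and some memory is necessary to reach $R_*$.

**Sensing cycle.** The memory consists of a flag qubit and a $D$-level register. Define
$$p=\frac{a}{a+a'},\qquad \nu=2\gamma,\qquad \kappa_0=(a+a')^2-8\gamma>0,$$
so that $1/R_*=\nu+\kappa_0/4$. Let $u>v\ge0$ and $q\in[0,1)$ be given by
$$u^2-v^2=\kappa_0,\qquad uv=\nu,\qquad q=\frac{v}{2u-v}. \tag{5}$$
On the register we use the tapered lowering operator
$$b=\sum_{k=1}^{D-1}\sqrt{x_k}\,|k-1\rangle\langle k|,\qquad x_k=k-D\,\frac{q^{D-k}-q^D}{1-q^D}, \tag{6}$$
with $x_0=x_D=0$, and the quadratures $Q=b+b^\dagger$ and $P=i(b^\dagger-b)$.

For small $\epsilon>0$, let $N=p+\epsilon Q$. The code is the isometry
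$$V=|e,0\rangle\otimes\sqrt N+|g,1\rangle\otimes\sqrt{1-N}, \tag{7}$$
where the labels in the kets refer to the atom and the flag. Since $V^\dagger nV=N$, the signal displaces the register. Relaxation, excitation, and dephasing lead out of the code into the ranges of
$$E_\downarrow=|g,0\rangle\otimes1,\qquad E_\uparrow=|e,1\rangle\otimes1,\qquad E_\phi=|e,0\rangle\otimes\sqrt{1-N}-|g,1\rangle\otimes\sqrt N .$$
The ranges of these four isometries are orthogonal and span the whole space.

A short Kitaev stage first provides a coarse estimate $\tilde\omega$. The protocol then repeats the following cycle.

1. Encode the register with $V$, let the atom evolve for a time $h$, and undo the known phase $\tilde\omega h$.
2. Measure in which of the four ranges the state lies, and decode it. After an error $j$, apply a small displacement $U_j$ to the register.
3. Apply a fixed unitary $e^{-ihH_c}$.
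4. Measure the register weakly, with outcomes $y=\pm1$ and Kraus operators
$$M_\pm=\frac{\sqrt{1-h\,c^\dagger c}\pm\sqrt h\,c}{\sqrt2},\qquad c=-i\epsilon\,(ub-vb^\dagger). \tag{8}$$

The operators $U_j$ and $H_c$ are given in Methods. After decoding, the atom is free and can serve as the meter in the last step. The final estimate is a linear function of the mean outcome, clipped to the range.

**Flux sensitivity.** Our main result is the following.

*Theorem 1. For every $D\ge2$, a memory of dimension $2D$ achieves every rate below $R_D$, where*
$$\frac1{R_D}=\frac{(u-v)^2}{4\eta_D^2}+\frac{v(3u-v)}{2\eta_D},\qquad \eta_D=1-\frac{D^2(1-q)^2q^{D-1}}{(1-q^D)^2}. \tag{9}$$
*In particular,*
$$R_D\ge\eta_D^2R_*\ge\bigl(1-2D^2q^{D-1}\bigr)R_* . \tag{10}$$
*The range $\Omega$ may be any constant, or may grow with the sensing time up to $T_2^{-1}\exp[(t/T_2)^{1/7}]$.*

The parameters $\epsilon$ and $h$ depend on the target rate but not on $t$. A relative gap $\delta$ to the ultimate limit requires $D=O(\log 1/\delta)$, that is, $\log_2\log(1/\delta)+O(1)$ memory qubits. Without pure dephasing we have $q=0$, and two memory qubits come arbitrarily close to $R_*$ at any temperature.

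As an example, take the white-noise fit of ref. [1] at its bias point: $T_1=260$ ns, $1/\gamma=520$ ns, and $|d\omega_{01}/d\Phi|=2\pi\times5.3\ \mathrm{GHz}/\Phi_0$, with $\Gamma_\uparrow=0$. Then $q=0.283$, and the closed formulas give the following values. All rows assume instantaneous control and readout.

| Protocol | Memory qubits | $R$ (ns) | $A$ ($10^{-7}\,\Phi_0\,\mathrm{Hz}^{-1/2}$) |
|---|---|---|---|
| Optimal Ramsey | 0 | 47.8 | 1.37 |
| Bound (4) on all protocols without memory | 0 | 130 | 0.83 |
| This work, $D=4$ | 3 | 141 | 0.80 |
| This work, $D=8$ | 4 | 177.5 | 0.713 |
| Ultimate limit (3) | any | 178.4 | 0.711 |

**Relaxation-limited atom.** When relaxation is the only noise, the memory can be smaller still, and the code need not be perturbative. We also consider an atom with levels $k=0,\dots,\ell$, Hamiltonian $\omega\sum_kk|k\rangle\langle k|$, and jump operators $\sqrt{k/T_1}\,|k-1\rangle\langle k|$.

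*Theorem 2. Let $\gamma=\Gamma_\uparrow=0$ and $0<r<1$. Over the ranges of Theorem 1, every rate below*
$$R=\ell\,(1+r)^2\,T_1 \tag{11}$$
*is achieved with a three-level memory if $\ell=1$, and with one memory qubit if $\ell\ge2$. The register responds on the time scale $T_1/[\ell(1-r)^2]$. As $r\to1$, the rate tends to $4\ell T_1$, which no protocol can exceed.*

The Ramsey optimum of the qubit is $T_1/e$. A qubit with a three-level memory therefore lowers the variance by a factor approaching $4e\approx10.9$. A transmon qutrit with one memory qubit approaches a factor $8e\approx21.7$. We claim no novelty for the upper bound. Ultimate rates under multilevel relaxation are also studied in ref. [15], whose protocols we have not compared with ours in detail.

**Other sensors.** The construction extends to a $d$-level sensor with Hamiltonian $\omega H$ and jump operators $J_i$ that, together with the identity, are linearly independent. Choose a full-rank density matrix $\varrho$. Shift and unitarily mix the jump operators so that $\operatorname{tr}\varrho J_i=0$ and $\operatorname{tr}\varrho J_i^\dagger J_j=\lambda_i\delta_{ij}$, where $\lambda_i>0$. For a traceless Hermitian $Y$ with $\operatorname{tr}HY=1$, set $M_{ij}=\operatorname{tr}YJ_i^\dagger J_j$ and
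$$\Lambda=\sum_i|\operatorname{tr}YJ_i|^2+\sum_{ij}\frac{|M_{ij}|^2}{2(\lambda_i+\lambda_j)},\qquad \kappa_0=8\sum_{ij}\frac{\lambda_i\lambda_j|M_{ij}|^2}{(\lambda_i+\lambda_j)^3},\qquad \nu=\Lambda-\frac{\kappa_0}4 . \tag{12}$$
Zhou and Jiang [9] proved that, when $H$ lies in the span of $1,J_i,J_i^\dagger,J_i^\dagger J_j$, the ultimate rate equals $\sup_{\varrho,Y}1/\Lambda$. Their protocol reaches $1/\Lambda$ in the limit of infinitely many ancillas.

*Theorem 3. Let $M\ne0$, and define $R_D$ by Eqs. (5) and (9) with the parameters (12). A memory of dimension $dD$ achieves every rate below $R_D\ge\eta_D^2/\Lambda$ in the local regime $|\omega|=O(t^{-1/3})$.*

The parameter $q$ depends only on $\kappa_0/\Lambda$. A memory dimension $O(\log1/\delta)$ thus suffices for every sensor whose ultimate rate is approached by codes with $\kappa_0/\Lambda$ bounded away from zero.

## Discussion

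We have shown that one artificial atom can measure a dc flux over a large range with a sensitivity arbitrarily close to the best allowed by its Markovian noise. The unbounded register of earlier optimal protocols is replaced by a memory of fixed size for relaxation noise, and of logarithmic dimension when dephasing is added. Relaxation, which limits the Ramsey delay, also supplies the damping that confines the register to a few levels.

The price lies in control. The cycle must be short compared with the coherence times, which is far from the $6.5\ \mu$s repetition time of ref. [1]. The memory must also outlive the response time of the register. In Theorem 2, the choice $\ell=1$, $r=0.8$ gives 81% of the ultimate rate with a response time of $25\,T_1$. For fixed parameters, the rate depends continuously on the operations of the cycle, so sufficiently small calibrated imperfections preserve the gain.

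We have performed no experiment or simulation. Our results are asymptotic in $t$ and do not cover $1/f$ flux noise, which the data of ref. [1] do not exclude. They also do not cover $T_1=\infty$, where $\kappa_0$ vanishes. We have not shown that the logarithmic growth of the memory is necessary when $\gamma>0$.

## Methods

**Upper bounds**

The quantum Fisher information of the joint state of atom, memory, and records is [16]
$$F=\sup_{L=L^\dagger}\bigl(2\operatorname{tr}\rho'L-\operatorname{tr}\rho L^2\bigr),$$
where the prime denotes $\partial_\omega$. Control operations cannot increase $F$.

Consider an interval of free evolution. Fix $L$ at its end and propagate it backwards with the adjoint generator $\mathcal L^\dagger$ of Eq. (1). With $K_j=[J_j,L]$, we have $\mathcal L^\dagger(L^2)-\{L,\mathcal L^\dagger L\}=\sum_jK_j^\dagger K_j$. Hence
$$\frac{d}{dt}\bigl(2\operatorname{tr}\rho'L-\operatorname{tr}\rho L^2\bigr)=\operatorname{tr}\rho B,\qquad B=2i[n,L]-\sum_jK_j^\dagger K_j .$$
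If $B\le R_0$ for all admissible $L$, then $F\le R_0t$. The van Trees inequality [17] with a cosine-squared prior on $[-\Omega,\Omega]$ then bounds the worst-case mean squared error from below by $1/(R_0t+\pi^2/\Omega^2)$. Thus $R\le R_0$.

*Arbitrary memory.* Suppose that $n=\mathrm{const}+\sum_j[g_jJ_j^\dagger J_j+g_j'(J_j+J_j^\dagger)]$ with real coefficients, and put $X_j=g_j'+g_jJ_j$. Then $[n,L]=\sum_j(X_j^\dagger K_j-K_j^\dagger X_j)$. Positivity of $(2X_j-iK_j)^\dagger(2X_j-iK_j)$ gives $B\le4\sum_jX_j^\dagger X_j$. With $w=1/(a+a')$, choose
$$X_\downarrow=\frac waJ_\downarrow,\qquad X_\uparrow=-\frac w{a'}J_\uparrow,\qquad X_\phi=\sqrt{2\gamma}\,w\Bigl(\frac na+\frac{1-n}{a'}\Bigr),$$
omitting the last two if $a'=0$. The coefficient of $n$ in the decomposition is $w(a+a')=1$, and $\sum_jX_j^\dagger X_j\le w^2$. This proves Eq. (3).

For the multilevel atom, the generator of the signal is $T_1\sum_kJ_k^\dagger J_k$. The choice $X_k=T_1J_k$ gives $R\le4\ell T_1$.

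*No quantum memory.* The state is block diagonal in the records, and $L$ may be taken block diagonal too. It suffices to treat one $2\times2$ block. After a rotation about $z$, its off-diagonal element is $\beta\ge0$. Let $s=L_{gg}-L_{ee}$. In the basis $(e,g)$,
$$B=-\frac{2\beta^2}{T_2}+\begin{pmatrix}-\Gamma_\downarrow s^2&2i\beta+(\Gamma_\downarrow-\Gamma_\uparrow)s\beta\\-2i\beta+(\Gamma_\downarrow-\Gamma_\uparrow)s\beta&-\Gamma_\uparrow s^2\end{pmatrix}.$$
Let $\lambda=\max(2\beta,\beta^2/T_1)$. Subtracting the displayed matrix from $\lambda$ leaves a matrix with nonnegative diagonal and with determinant at least
$$\lambda^2-4\beta^2+s^2\bigl(\lambda/T_1-\beta^2/T_1^2\bigr)\ge0 .$$
Therefore $B\le\lambda-2\beta^2/T_2\le T_2/2$, which proves Eq. (4).

**Rate of a monitored register**

Let $\Delta=\omega-\tilde\omega$. One cycle defines two completely positive maps on the register, one for each value of $y$. Denote their sum by $\mathcal T$ and their difference by $\mathcal S$. Both are analytic in $\Delta$. In all our protocols,
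$$\mathcal T=1+h(\mathcal G+\Delta\mathcal G')+O(h^2),\qquad \mathcal S=\sqrt h\,\mathcal C+O(h^{3/2}),\qquad \mathcal CX=cX+Xc^\dagger,$$
and these expansions may be differentiated in $\Delta$. By Eq. (8), the measurement contributes the term $\mathcal D[c]$ to $\mathcal G$.

We call $\mathcal G$ *relaxing* if all its eigenvalues on traceless operators have negative real part. It then has a unique stationary state $\rho$. Define
$$m=\operatorname{tr}\mathcal C\rho,\qquad m'=-\operatorname{tr}\mathcal C\mathcal G^{-1}\mathcal G'\rho,\qquad \sigma^2=1-2\operatorname{tr}\mathcal C\mathcal G^{-1}(\mathcal C\rho-m\rho). \tag{13}$$

*Lemma. If $\mathcal G$ is relaxing, $m'\ne0$, and $\sigma^2>0$, then every rate below $m'^2/\sigma^2$ is achieved with a fixed $h>0$, uniformly for $|\Delta|=O(t^{-1/3})$.*

*Proof.* Fix a small $h$. For $\Delta$ near zero, $\mathcal T$ has a unique fixed state $\rho_\Delta$, which is analytic in $\Delta$. On traceless operators, $\|\mathcal T^j\|\le C\zeta^j$ with $\zeta<1$, uniformly in $\Delta$.

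Put $\mu(\Delta)=\operatorname{tr}\mathcal S\rho_\Delta$. For any initial state and $l\ge1$,
$$\mathbb Ey_j=\mu+O(\zeta^j),\qquad \operatorname{Cov}(y_j,y_{j+l})=\operatorname{tr}\mathcal S\mathcal T^{l-1}(\mathcal S\rho_\Delta-\mu\rho_\Delta)+O(\zeta^{j+l}).$$
The mean $\bar y$ of $n_c$ outcomes thus has expectation $\mu+O(1/n_c)$ and variance $\sigma_h^2(\Delta)/n_c+O(1/n_c^2)$, where
$$\sigma_h^2=1-\mu^2+2\operatorname{tr}\mathcal S(1-\mathcal T)^{-1}(\mathcal S\rho_\Delta-\mu\rho_\Delta).$$
The estimate $\hat\Delta=[\bar y-\mu(0)]/\mu'(0)$ has mean squared error
$$\frac{\sigma_h^2(\Delta)}{n_c\,\mu'(0)^2}+O(\Delta^4+n_c^{-2}).$$
For $n_c\sim t/h$ and $\Delta=O(t^{-1/3})$, the rate is $\mu'(0)^2/[h\sigma_h^2(0)]$. As $h\to0$, we have $h(1-\mathcal T)^{-1}\to-\mathcal G^{-1}$ on traceless operators. Hence $\mu'(0)/\sqrt h\to m'$ and $\sigma_h^2(0)\to\sigma^2$. ∎

Two properties of Eq. (13) are used below. First, being relaxing is an open condition, and $m'$ and $\sigma^2$ are continuous at relaxing generators. Second, both quantities are unchanged by the rescaling $(\mathcal G,\mathcal G',c)\to(\epsilon^2\mathcal G,\epsilon\mathcal G',\epsilon c)$.

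**Kitaev stage and measurement range**

We use the standard nonadaptive ladder of delays [2, 18]. Let $\theta=t/T_2$, $\xi=\theta^{-1/3}$, and $n_s=\lceil\theta^{5/6}\rceil$. Take $\tau_k=2^{k-\bar k}T_2$ for $k=0,\dots,\bar k$, where $\bar k\ge0$ is the smallest integer with $\Omega\tau_0\le\pi/2$. At each delay, perform $n_s$ Ramsey experiments in each of two quadratures. This takes a time below $4n_sT_2=o(t)$.

The outcomes are $\pm1$, with means $e^{-\tau_k/T_2}\cos\omega\tau_k$ and $e^{-\tau_k/T_2}\sin\omega\tau_k$. By Hoeffding's inequality, all sample means lie within $\xi$ of these values, except with probability
$$p_f\le4(\bar k+1)\exp(-\theta^{1/6}/2).$$
Outside this event, each measured phase is in error by at most $\arcsin(\sqrt2\,e\,\xi)\le7\xi$, which is below $\pi/3$ for large $t$.

Start from the estimate zero. At step $k$, choose the frequency that matches the measured phase and lies closest to the previous estimate. By induction, the previous estimate predicts the phase to within $2\pi/3$, so the correct branch is chosen. The last step gives $|\tilde\omega-\omega|\le7\xi/T_2=O(t^{-1/3})$.

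Equation (1) is covariant under rotations about $z$. Undoing the phase $\tilde\omega h$ in each cycle therefore replaces $\omega$ by $\Delta$ exactly, and the Lemma applies. We clip $\tilde\omega+\hat\Delta$ to $[-\Omega,\Omega]$, which never increases the error. A failure of the ladder then contributes at most $4\Omega^2p_f$ to the mean squared error. This is $o(1/t)$ whenever $\ln(\Omega T_2)\le\theta^{1/7}$. Hence the rates of the Lemma are achieved in the sense of Eq. (2).

**Cooling recovery**

Assume $0<p<1$; the case $p=1$ of Theorem 1 is contained in Theorem 2. Define
$$f_\downarrow(z)=\sqrt{\Gamma_\downarrow z},\qquad f_\uparrow(z)=\sqrt{\Gamma_\uparrow(1-z)},\qquad f_\phi(z)=\sqrt{2\gamma z(1-z)} .$$
Equation (7) gives
$$J_\downarrow V=E_\downarrow f_\downarrow(N),\qquad J_\uparrow V=E_\uparrow f_\uparrow(N),\qquad J_\phi V=\sqrt{2\gamma}\,VN+E_\phi f_\phi(N).$$
The second step of the cycle has Kraus operators $V^\dagger$ and $U_jE_j^\dagger$. To first order in $h$, the first two steps therefore act on the register with the generator
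$$-i\Delta[N,\cdot\,]+2\gamma\,\mathcal D[N]+\sum_j\mathcal D[U_jf_j(N)] . \tag{14}$$

For each error with a nonzero rate, choose $U_j=\exp[i\epsilon Pf_j'(p)/f_j(p)]$; otherwise take $U_j=1$. Since $Q+iP=2b$,
$$W_j:=U_jf_j(N)-f_j(p)=2\epsilon f_j'(p)\,b+O(\epsilon^2).$$
For real $\alpha$, we have the identity
$$\mathcal D[\alpha+W]=\mathcal D[W]-i\bigl[\tfrac{i\alpha}2(W-W^\dagger),\,\cdot\,\bigr]. \tag{15}$$
We choose $H_c=-\frac i2\sum_jf_j(p)(W_j-W_j^\dagger)$, which cancels these Hamiltonian terms exactly. The remaining damping rate, divided by $\epsilon^2$, is
$$4\sum_jf_j'(p)^2=\frac{\Gamma_\downarrow}p+\frac{\Gamma_\uparrow}{1-p}+\frac{2\gamma(1-2p)^2}{p(1-p)}=\frac{a^2}p+\frac{a'^2}{1-p}-8\gamma=\kappa_0 .$$
Also, $\mathcal D[N]=\epsilon^2\mathcal D[Q]$. Including the measurement, we obtain $\mathcal G=\epsilon^2\bar{\mathcal G}+O(\epsilon^3)$, $\mathcal G'=\epsilon\bar{\mathcal G}'$, and $c=\epsilon\bar c$, where
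$$\bar{\mathcal G}=\nu\mathcal D[Q]+\kappa_0\mathcal D[b]+\mathcal D[\bar c],\qquad \bar{\mathcal G}'=-i[Q,\cdot\,],\qquad \bar c=-i(ub-vb^\dagger). \tag{16}$$
By rescaling and continuity, it remains to show that $\bar{\mathcal G}$ is relaxing and to evaluate Eq. (13) for the model (16).

**Exact solution of the ladder**

The terms of $\bar{\mathcal G}$ that contain $b$ twice, or $b^\dagger$ twice, have the coefficient $\nu-uv=0$. Hence
$$\bar{\mathcal G}=\kappa_\downarrow\mathcal D[b]+\kappa_\uparrow\mathcal D[b^\dagger],\qquad \kappa_\downarrow=(2u-v)(u+v),\qquad \kappa_\uparrow=v(u+v).$$
These rates obey $\kappa_\uparrow/\kappa_\downarrow=q$ and $\kappa_\downarrow-\kappa_\uparrow=2\kappa_0$.

If $q=0$, Eq. (9) does not depend on $D$, and we use $D=2$. The generator is then ordinary amplitude damping, which is relaxing.

If $q>0$, the sequence $x_k$ is strictly concave and vanishes at $k=0$ and $k=D$, so it is positive in between. An operator commuting with $b$ preserves $\ker b=\mathbb C|0\rangle$. If it also commutes with $b^\dagger$, it is a multiple of the identity. Spohn's theorem [19] states that a finite-dimensional generator is relaxing when its jump operators span a self-adjoint space with trivial commutant. Thus $\bar{\mathcal G}$ is relaxing.

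Detailed balance shows that the stationary state is diagonal, with weights $\pi_k=(1-q)q^k/(1-q^D)$. Using $b^\dagger b|k\rangle=x_k|k\rangle$ and $bb^\dagger|k\rangle=x_{k+1}|k\rangle$, we find
$$(\bar{\mathcal G}^\dagger b)|k\rangle=-\tfrac12\bigl[\kappa_\downarrow(x_k-x_{k-1})-\kappa_\uparrow(x_{k+1}-x_k)\bigr]\,b|k\rangle .$$
The bracket equals $2\kappa_0$ for the sequence $k$, and it vanishes for the sequences $1$ and $q^{-k}$. The choice (6) therefore gives
$$\bar{\mathcal G}^\dagger b=-\kappa_0b,\qquad \bar{\mathcal G}^\dagger P=-\kappa_0P ,$$
with no boundary term. This is the purpose of the taper.

The differences of Eq. (6) are $x_{k+1}-x_k=1-D(1-q)q^{D-k-1}/(1-q^D)$. Consequently,
$$\langle[b,b^\dagger]\rangle=\sum_{k=0}^{D-1}\pi_k(x_{k+1}-x_k)=\eta_D .$$
Detailed balance also gives $\langle b^\dagger b\rangle=q\langle bb^\dagger\rangle$. It follows that $0<\eta_D\le1$ and
$$\langle b^\dagger b\rangle=\frac{v\,\eta_D}{2(u-v)},\qquad \langle bb^\dagger\rangle=\frac{(2u-v)\,\eta_D}{2(u-v)} .$$

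Now $\bar c+\bar c^\dagger=(u+v)P$, so $m=0$. For traceless $X$, we have $\operatorname{tr}P\bar{\mathcal G}^{-1}X=-\operatorname{tr}PX/\kappa_0$. Together with $i[Q,P]=-2[b,b^\dagger]$ and $\langle P\bar c\rangle=u\langle b^\dagger b\rangle+v\langle bb^\dagger\rangle$, Eq. (13) yields
$$m'=-\frac{2\eta_D}{u-v},\qquad \sigma^2=1+\frac{4\langle P\bar c\rangle}{u-v}=1+\frac{2v(3u-v)\,\eta_D}{(u-v)^2}.$$
The ratio $\sigma^2/m'^2$ is the expression in Eq. (9).

Its two terms are nonnegative, and at $\eta_D=1$ they add up to $(u^2-v^2)/4+uv=\kappa_0/4+\nu$. Hence
$$1/R_D\le(\kappa_0/4+\nu)/\eta_D^2 .$$
Finally, $1-\eta_D\le D^2q^{D-1}$, which gives Eq. (10). Choosing first $\epsilon$ and then $h$ small enough completes the proof of Theorem 1.

**Code for the relaxation-limited atom**

Take $D=2$, $b=|0\rangle\langle1|$, $p=(1+r^2)/2$, and $\epsilon=(1-r^2)/2$. The eigenvalues of $N$ are then $1$ and $r^2$. Since $\sqrt{1-N}$ has rank one, the code (7) and the range of $E_\downarrow$ use only three memory states. The rest of the space is populated with probability $O(h^2)$ per cycle, so any recovery may be used there.

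By the QR decomposition, there is a unitary $U_\downarrow$ with
$$U_\downarrow\sqrt N=\frac1{\sqrt p}\begin{pmatrix}p&\epsilon\\0&r\end{pmatrix}=\sqrt p+W,\qquad W=\frac{\epsilon|0\rangle+(r-p)|1\rangle}{\sqrt p}\,\langle1| .$$
From $p^2-\epsilon^2=r^2$ we get $W^\dagger W=(1-r)^2|1\rangle\langle1|$. Cancel the Hamiltonian term of Eq. (15), and measure with $c=-i\sqrt\kappa\,b$, where $\kappa=(1-r)^2/T_1$. Then
$$\mathcal G=T_1^{-1}\mathcal D[W]+\kappa\,\mathcal D[b],\qquad \mathcal G'=-i\epsilon[Q,\cdot\,].$$

The state $\rho=|0\rangle\langle0|$ is stationary, and $|0\rangle\langle1|$ and $|1\rangle\langle0|$ are eigenoperators with eigenvalue $-\kappa$. In the basis of matrix units, $\mathcal G$ is triangular, and its last eigenvalue is $-\kappa-\epsilon^2/(pT_1)$. Thus $\mathcal G$ is relaxing.

Since $\mathcal C\rho=0$, we have $\sigma^2=1$. Since $\mathcal G'\rho=-\epsilon P$, we have $m'=-2\epsilon/\sqrt\kappa$. The rate is
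$$4\epsilon^2/\kappa=(1+r)^2T_1 .$$

For $\ell\ge2$, use the code $V=|\ell\rangle\otimes\sqrt N+|0\rangle\otimes\sqrt{1-N}$. A decay leads to the level $\ell-1$, which heralds the error without a flag qubit. The calculation above then applies with $T_1\to T_1/\ell$ and with the signal multiplied by $\ell$, and it gives Eq. (11). The Kitaev stage uses the two lowest levels. This proves Theorem 2.

**General Markovian sensors**

Let $z_k$ and $|z_k\rangle$ be the eigenvalues and eigenvectors of $Q$, and write $|X\rangle\!\rangle=\sum_{ij}X_{ij}|i\rangle|j\rangle$. For small $\epsilon$, define
$$V=\sum_k\bigl|\sqrt{\varrho+\epsilon z_kY}\,\bigr\rangle\!\bigr\rangle\otimes|z_k\rangle\langle z_k| .$$
This isometry uses a memory of dimension $dD$. Every sensor operator $O$ obeys
$$V^\dagger OV=\operatorname{tr}\varrho O+\epsilon\,(\operatorname{tr}YO)\,Q .$$
The signal is thus $\epsilon Q$ up to a constant. The parts of the jumps that stay inside the code contribute $\epsilon^2\sum_i|\operatorname{tr}YJ_i|^2\,\mathcal D[Q]$ to the generator.

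The heralded parts $E_i=(1-VV^\dagger)J_iV$ have the positive definite block Gram matrix
$$G_{ij}=E_i^\dagger E_j=\lambda_i\delta_{ij}+\epsilon M_{ij}Q+O(\epsilon^2).$$
Define the block matrix $K_{ij}=\sqrt{\lambda_i}\,\delta_{ij}+\epsilon Z_{ij}$, where
$$Z_{ij}=\alpha_{ij}(Q+i\vartheta_{ij}P),\qquad \alpha_{ij}=\frac{\sqrt{\lambda_i}\,M_{ij}}{\lambda_i+\lambda_j},\qquad \vartheta_{ij}=\frac{2\lambda_j}{\lambda_i+\lambda_j}.$$
Because $M$ is Hermitian, $\sqrt{\lambda_i}Z_{ij}+\sqrt{\lambda_j}Z_{ji}^\dagger=M_{ij}Q$. Hence $K^\dagger K=G+O(\epsilon^2)$.

Take the polar decompositions $K=U|K|$ and $(E_1,E_2,\dots)=I\,G^{1/2}$, where $I$ is an isometry. Use the recovery with Kraus operators $V^\dagger$ and $\langle i|UI^\dagger$, completed arbitrarily on the remaining space. Error $j$ followed by outcome $i$ then acts as
$$(UG^{1/2})_{ij}=K_{ij}+O(\epsilon^2).$$
As before, $H_c$ cancels all Hamiltonian terms that do not depend on $\omega$. The heralded errors then contribute $\epsilon^2\sum_{ij}\mathcal D[Z_{ij}]+O(\epsilon^3)$.

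Symmetrizing in $i$ and $j$ gives
$$\sum_{ij}|\alpha_{ij}|^2=\sum_{ij}\frac{|M_{ij}|^2}{2(\lambda_i+\lambda_j)},\qquad \sum_{ij}|\alpha_{ij}|^2\vartheta_{ij}=\sum_{ij}|\alpha_{ij}|^2\vartheta_{ij}^2=\frac{\kappa_0}4 .$$
Since $\mathcal D[Q+i\vartheta P]$ is a quadratic polynomial in $\vartheta$,
$$\sum_{ij}\mathcal D[Z_{ij}]=\Bigl(\sum_{ij}|\alpha_{ij}|^2-\frac{\kappa_0}4\Bigr)\mathcal D[Q]+\kappa_0\mathcal D[b].$$
The bracket is nonnegative because $4\lambda_i\lambda_j\le(\lambda_i+\lambda_j)^2$, and $\kappa_0>0$ because $M\ne0$. Adding the unheralded part and the measurement gives the model (16) with the parameters (12). The solution of the ladder and the Lemma now prove Theorem 3.
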